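# Optimal Insertion Time for Stable Linear Probing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a linear-probing hash table that never moves a key and is filled to a load $1-1/x$ known in advance. Krapivin, Kuszmaul and Wang showed that the best possible worst-case expected insertion cost lies between $\Omega(x\sqrt{\log x})$ and $O(x\log x)$. We close this gap with a table whose insertions and positive queries cost $O(x\sqrt{\log x})$. The same table reduces the cost of negative queries from $O(x\log^2x)$ to $x(\log x)^{1/2+o(1)}$, and keeps the amortized insertion cost at $O(x)$.

## 1. Introduction

**Model.** We use the model of Krapivin, Kuszmaul and Wang [KKW]. The table is a circular array of $n$ cells, where $n$ is a power of two, and hash functions are fully random. An operation on a key $u$ probes the cells $h(u),h(u)+1,\dots$ in order. Its cost is the number of probes. We call $h(u)$ the *home* of $u$.

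An insertion puts $u$ in an empty cell that it has probed, not necessarily the first one. The table is *stable*, meaning that keys never move. At most $(1-1/x)n$ keys are inserted, and $x$ is known in advance.

**Previous results.** Greedy insertion has worst-case expected cost $\Theta(x^2)$ [Knu]. Zamir obtained $O(x\log^3x)$ with probes in both directions (see [KKW, §1]). To my knowledge, the best known bounds are the following.

- **Upper bound** [KKW, Theorem 1]. For $x\le n^{0.49}$, each insertion and positive query has expected cost $O(x\log x)$, and each negative query has expected cost $O(x\log^2x)$. The amortized expected insertion cost is $O(x)$.
- **Lower bound** [KKW, Theorem 4]. There is a constant $C$ such that, for large $x$ and $n\ge Cx^2\log x$, every stable online strategy has an insertion whose key is placed at expected distance $\Omega(x\sqrt{\log x})$ from its home.

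**New result.**

**Theorem 1.** For $2\le x\le n^{0.99}$ there is a stable linear-probing table with the following guarantees.

1. Each insertion and each positive query has expected cost $O(x\sqrt{\log x})$.
2. Each negative query has expected cost $O_\delta(x(\log x)^{1/2+\delta})$ for every $\delta>0$. The algorithm does not depend on $\delta$.
3. The expected total cost of all insertions is $O(nx)$.

Queries are always correct. Besides the array and the hash functions, the table stores only $O(1+\log\log x)$ counters. An operation sees only these counters and the cells it probes.

Inserting or finding a key costs at least its distance from home, so the lower bound above gives:

**Corollary 2.** For $n\ge Cx^2\log x$, the optimal worst-case expected cost of insertions in stable linear probing is $\Theta(x\sqrt{\log x})$. The same holds for positive queries.

The constants in our construction are large. We do not claim a matching lower bound for negative queries.

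**The idea.** The table maintains a *reserve*, which is a plan for where the roughly $n/x$ cells that stay empty will lie. Time is divided into phases, and each phase halves the number $\tau n$ of remaining insertions.

In one phase, the number of keys arriving in an interval of length $s$ fluctuates by about $\sqrt{\tau s}$. We can cancel this fluctuation by displacing the next phase's keys by about $\sqrt{s/\tau}$. Or we can absorb it, changing the interval's reserve by a relative amount $x\sqrt{\tau/s}$.

We cancel below the scale $\tau x^2\log x$ and absorb above it. Keys are then displaced by about $x\sqrt{\log x}$, and each of $O(\log x)$ scales distorts the reserve by a factor $1\pm O(1/\sqrt{\log x})$. What one half of an interval gains, the other half loses, so these distortions accumulate in squares and remain bounded on average.

Sections 2 and 3 construct such a plan, keeping the reserve positive and all displacements forward. An insertion cannot afford to inspect the region that determines its part of the plan. Section 4 therefore computes and stores the plan inside the table, using a small number of expensive insertions. Section 5 analyses this process, and Section 6 spreads the expensive insertions out in time.

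**Credit for techniques.** Interleaved layers, and performing an expensive insertion only with small probability, come from [KKW]. Sums of squared imbalances over scales appear in their lower bound and earlier in list labeling [BCF+]. Dyadic balancing with monotone assignment is used by Kanoria [Kan] for a different, stationary matching problem. We also use McShane's Lipschitz envelope [McS], a backyard for rare failures [ANS], and the encoding of metadata by key positions, as in implicit data structures [Mun].

## 2. Parameters and reserves

Logarithms are base two. Until the final induction, $x=2^\ell$ exceeds a large absolute constant and $n\ge x^{1.01}$. We build a table for $(1-5/x)n$ keys. A quantity is *negligible* if it is $x^{-\omega(1)}$, uniformly in $n$. Put
$$H=2^{\lceil\ell^{2/3}\rceil},\qquad Q=\min(n,x^3).$$
Then $H=x^{o(1)}$, $\;3Hx\le Q$, and $2^{O(\sqrt\ell)}=H^{o(1)}$.

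We unroll the table onto $\mathbb Z$, so that its contents are $n$-periodic. For a power of two $s\le Q$, an *$s$-block* is an interval $[is,(i+1)s)$. A *segment* is a $Q$-block. Sums over sizes run over powers of two.

There are $\ell$ phases, numbered $j=0,\dots,\ell-1$. Define
$$\tau_j=2^{-j},\qquad \kappa_j=2^{\min(\lfloor j/2\rfloor,\lfloor\log\ell\rfloor)},\qquad S_j=x^2\tau_j\kappa_j,$$
$$b_j=\max(x,H/\tau_j),\qquad g_j=\min\bigl(Q,\max(S_j,Hx)\bigr).$$
In phase $j$, the $b_j$-blocks are called *pages* and the multiples of $g_j$ are called *grid points*. The phase is *fast* if $b_j=x$, and *slow* otherwise. The following facts are immediate.

- $S_j$ and $g_j$ are nonincreasing. Also $S_j\le x^2$, and $S_j$ takes each value at most twice.
- $b_j$ is nondecreasing, $\tau_jb_j\ge H$, and $2b_j\le Hx\le g_j\le\tau_jHx^2$.
- In a fast phase, $g_j\le S_j$.
- $\kappa_j\le\ell$ and $\sum_j1/\kappa_j=O(1)$.

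Let $\eta_j$ be $2^{-10}\kappa_j^{-1/2}$ rounded down to a power of two. Define the *tolerance*
$$\alpha_j(s)=\begin{cases}\eta_j\,(7/8)^{\log(s/S_j)}&\text{if }s\ge S_j,\\0&\text{if }s<S_j.\end{cases}$$
We will use $2^{-1/4}\le7/8\le2^{-1/6}$.

The reserve at the start of phase $j$ is a measure $m_j$, with $m_0(I)=|I|/x$. The sequence $m_0,\dots,m_j$ is *admissible* if, for every $i<j$, the measure $m_{i+1}$ has constant density on each $g_i$-block and
$$|m_{i+1}(I)-m_i(I)|\le\alpha_i(|I|)\,m_i(I)\qquad\text{for all blocks with }g_i\le|I|\le Q.\tag{1}$$

**Lemma 3.** Let $m_0,\dots,m_j$ be admissible on a segment. For blocks $I$ in that segment, put $\theta(I)=x\,m_j(I)/|I|$.

(a) If $I'$ is a half of $I$, then $|\theta(I')/\theta(I)-1|\le1/8$.

(b) $2^{-O(\sqrt\ell)}\le\theta(I)\le2^{O(\sqrt\ell)}$.

(c) For every $p\ge1$ and every $s$, the average of $\theta(I)^{-p}$ over the $s$-blocks of the segment is $O_p(1)$.

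*Proof.* Let $\lambda_i(s)=\alpha_i(s)/\eta_i$ and $A(s)=\sum_i\alpha_i(s)$. Geometric series give $\sum_s\lambda_i(s)\le8$ and $\sum_i\lambda_i(s)\le16$. Hence $A(s)\le1/64$. By Cauchy–Schwarz,
$$\sum_sA(s)^2\le16\sum_s\sum_i\eta_i^2\lambda_i(s)\le128\sum_i\eta_i^2=O(1).$$
By (1), the whole segment has $|\ln\theta|\le2A(Q)\le1/32$.

Let $I'$ be a half of $I$, with $|I'|=s$. The ratio of their densities stays equal to $1$ as long as $g_i\ge2s$. In each later step, (1) applies to both blocks, so the natural logarithm of the ratio changes by at most $2\alpha_i(s)+2\alpha_i(2s)$. The two halves of $I$ therefore have $\theta$-values $(1\pm t)\theta(I)$, where
$$|t|\le\gamma_s:=4A(s)+4A(2s)\le1/8.$$
This proves (a). We have $\sum_s\gamma_s^2=O(1)$, and there are $O(\ell)$ sizes, so $\sum_s\gamma_s=O(\sqrt\ell)$. This proves (b). Finally,
$$\tfrac12\bigl((1+t)^{-p}+(1-t)^{-p}\bigr)\le1+O_p(\gamma_s^2).$$
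Multiplying over the sizes proves (c). ∎

## 3. The plan for one phase

Fix $j$ and omit it from $\tau,\kappa,S,b,g,\alpha$. The inputs are the reserve $m_j$ and an *error* $e$, which is an $n$-periodic additive function on finite unions of pages. In the application, $e(I)$ is the unplanned surplus of free cells in $I$.

Define $W$ on page boundaries, up to an additive constant, by $W(z)-W(y)=e([y,z))$.

Form a graph on the grid points. Each block $I$ with $g\le|I|\le Q$ is an edge between its two endpoints, with weight
$$w(I)=\alpha(|I|)\,m_j(I).$$
For a grid point $y$, set
$$U_0(y)=\max_{|z-y|\le g}W(z),\qquad U_{t+1}(y)=\max\Bigl(U_t(y),\ \max_{I\text{ joins }y,y'}\bigl(U_t(y')-w(I)\bigr)\Bigr).\tag{2}$$
Let $K=12\ell$, and let $U$ be the linear interpolation of $U_K$. The *plan* consists of a new reserve and a *flux* at each page boundary $a$:
$$m_{j+1}([y,z))=m_j([y,z))+U(z)-U(y),\qquad\phi(a)=U(a)-W(a).\tag{3}$$
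Roughly, $\phi(a)$ is the number of keys that we will push forward across $a$.

Call $e$ *small* if

- $|e(I)|\le2\ell\sqrt{\tau|I|}$ for all blocks with $b\le|I|\le Q$, and
- $e$ vanishes on segments in the case $Q=n$.

Let $\xi_s(a)$ be the oscillation (maximum minus minimum) of $W$ on $[a-8s,a+8s]$, divided by $\sqrt{\tau s}$.

**Lemma 4.** Suppose $m_0,\dots,m_j$ is admissible and $e$ is small. Then:

(a) $\phi\ge0$, and $m_0,\dots,m_{j+1}$ is admissible.

(b) With $J$ ranging over the $s$-blocks contained in $[a-8s,a+8s]$,
$$\phi(a)\le\sqrt{\tau g}\,\Bigl(\xi_g(a)+2^{44}\sum_{g\le s\le Q}\sqrt{g/s}\;\xi_s(a)^5\sum_J\theta(J)^{-4}\Bigr).$$

(c) $\phi(a)\le\tau Hx/6$ and $|\phi(a+b)-\phi(a)|\le\tau b/6$.

The conclusions on a segment need the hypotheses only within distance $\ell^2Q$ of that segment.

*Proof.* Every argument below stays within distance $O(KQ)$ of the point considered, which gives the last assertion. We begin with three estimates.

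*Oscillation.* A page-aligned prefix of an $s$-block $B$ is a union of blocks of distinct sizes. Hence the oscillation of $W$ on $B$ is at most
$$2\sum_{b\le s'\le s}\ \max_{I\subseteq B,\ |I|=s'}|e(I)|,\tag{4}$$
where $I$ ranges over blocks. Seventeen $s$-blocks cover $[a-8s,a+8s]$, so $\xi_s(a)=O(\ell)$.

*Weights.* Since $1/(x\sqrt\kappa)=\sqrt{\tau/S}$, an edge $J$ of size $s\ge S$ satisfies
$$w(J)\ge2^{-11}\,\theta(J)\sqrt{\tau s}\,(s/S)^{1/4}.\tag{5}$$

*Crossing.* If an edge $J$ lies between the ends of a path, then the path has weight at least $w(J)$. To see this, note that the edges of the path cover $J$. By Lemma 3(a), a block weighs at least $\frac78\cdot\frac{16}9\ge1$ times as much as either half. So we are done if some edge of the path contains $J$. Otherwise $J$ is covered by edges contained in it, and each of them has tolerance at least $\alpha(|J|)$.

*The iteration converges.* The value $U_{K+1}(y)$ is the maximum of $U_0(z)-w(P)$ over all paths $P$ with at most $K+1$ edges from $y$ to any grid point $z$. Choose a maximizer $P$ with the fewest edges. It is a simple path.

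We claim that $P$ does not visit both endpoints of a segment. Suppose it does.

- If $Q=n$, then $W$ and $w$ are $Q$-periodic. Delete the part of $P$ between the two visits and translate the remainder. This gives a maximizer with fewer edges.
- If $Q<n$, then $Q/S\ge x$. The crossing estimate, (5) and Lemma 3(b) give $w(P)\ge x^{1/5}\sqrt{\tau Q}$. But $U_0(z)-U_0(y)=O(\ell^2\sqrt{\tau Q})$, so the empty path is better.

This proves the claim. No edge jumps over a segment endpoint, so $|z-y|<2Q$. Also, $P$ has no edge of size $Q$.

Now suppose $P$ uses a half of a block $I$ that has neither $y$ nor $z$ in its interior. Then $P$ enters $I$ at one endpoint and leaves at the other, using at least two edges. By the crossing estimate, we could replace those edges by the single edge $I$, contradicting minimality.

So $P$ has at most four edges of each size, and hence at most $12\ell=K$ edges. Therefore $U_{K+1}=U_K$.

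*Part (a).* By (2), convergence gives $|U(z)-U(y)|\le w([y,z))$ for every edge. This is (1). The new reserve has constant density on $g$-blocks because $U$ is linear on them and the grids are nested. At both ends of a $g$-block, $U$ is at least the maximum of $W$ on the block. Thus $\phi\ge0$.

*Part (b).* Choose a grid point $y$ with $|y-a|\le g$ and $U(a)\le U(y)$. Let $P$ and $z$ be as above. If $|z-y|<2g$, then $\phi(a)\le\sqrt{\tau g}\,\xi_g(a)$.

Otherwise choose $s$ with $2s\le|z-y|<4s$. Then $g\le s<Q$, which implies $S\le g$. Some $s$-block $J$ lies between $y$ and $z$. Writing $\omega=\sqrt{\tau s}\,\xi_s(a)$ and using (5), we get
$$\phi(a)\le\omega-w(J)\le\frac{\omega^5}{w(J)^4}\le2^{44}\,\xi_s(a)^5\,\theta(J)^{-4}\sqrt{\tau s}\,\frac Ss.$$
Finally, $\sqrt{\tau s}\,S/s\le\sqrt{\tau g}\sqrt{g/s}$.

*Part (c).* Part (b) and Lemma 3(b) give
$$\phi(a)\le2^{O(\sqrt\ell)}\sqrt{\tau g}\le2^{O(\sqrt\ell)}\tau x\sqrt H\le\tau Hx/6.$$
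Across one page, $W$ changes by at most $2\ell\sqrt{\tau b}\le2\ell\tau b/\sqrt H=o(\tau b)$. The function $U$ changes by at most $\alpha(g)\,2^{O(\sqrt\ell)}b/x$. This is also $o(\tau b)$, because $x\tau\ge1$ and so
$$\alpha(g)\le(S/g)^{1/6}\le(\ell x\tau/H)^{1/6}\le(\ell/H)^{1/6}x\tau.\qquad∎$$

**Lemma 5.** Consider a fast phase and a fixed admissible sequence $m_0,\dots,m_j$. Suppose $e$ is random, with $\|e(I)\|_p=O_p(\sqrt{\tau|I|})$ for all $p\ge1$ and all blocks with $b\le|I|\le Q$. Let $a$ be the start of a uniformly random page of a fixed segment, chosen independently of $e$. Then
$$\bigl\|\phi(a)\,\mathbf 1[e\text{ is small}]\bigr\|_p=O_p(\tau x\sqrt\kappa).$$
Again, the hypotheses and smallness are needed only within distance $\ell^2Q$ of the segment.

*Proof.* For $p\ge4$, the maximum in (4) has $p$-norm at most $(s/s')^{1/p}O_p(\sqrt{\tau s'})$. Summing over $s'$ gives $\|\xi_s(a)\|_p=O_p(1)$ for every fixed $a$.

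Now take $p$-norms in Lemma 4(b), averaging first over $e$ and then over $a$. Each $J$ lies at one of at most 17 offsets from the $s$-block containing $a$. For a fixed offset, $J$ is uniform over $Q/s$ consecutive blocks, which lie in at most two segments. Thus $\mathbb E\,\theta(J)^{-4p}=O_p(1)$ by Lemma 3(c).

The sum over $s$ is geometric, and $\sqrt{\tau g}\le\sqrt{\tau S}=\tau x\sqrt\kappa$. ∎

## 4. Executing the plans inside the table

This section defines the *main process*, which is a fixed list of *tasks*. Each task is performed by one new key with an independent uniform home. The key either takes a cell or is *rejected*. Section 6 explains which keys receive tasks.

### 4.1 Layout

There are four kinds of cells.

| Kind | Positions |
|---|---|
| auxiliary | $1\bmod x/H^3$ |
| backyard | $3\bmod x$ |
| stop | $5\bmod x$ |
| regular | all others |

In every page, regular cells have density $\rho=1-(H^3+2)/x$. A rejected key takes the first empty backyard cell at or after its home. Apart from this, the main process ignores auxiliary and backyard cells. Stop cells will tell negative queries when to stop.

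The *scratch cells of phase $j$* are the regular cells congruent to $2^{j+3}$ modulo $2^{j+4}$. Each phase-$j$ page has $\tau_jb_j/16\ge H/16$ of them. The rules below keep them empty until phase $j$.

Let $r_0=\rho-1/x$, and let $r_j=2^{-j}$ for $1\le j\le\ell$. Phase $j$ has exactly $(r_j-r_{j+1})n$ tasks. Let $F_j(I)$ be $\rho|I|$ minus the number of keys in regular or stop cells of $I$ at the start of phase $j$. The error for the phase is
$$e_j(I)=F_j(I)-r_j|I|-m_j(I).\tag{6}$$
In particular, $e_0=0$. Equations (2) and (3) now define $m_{j+1}$ and $\phi_j$.

Each phase begins with tasks called *agents*, which compute and record the plan. Its remaining tasks, called *workers*, follow the plan.

### 4.2 Agents

A *round at scale $s$*, where $b_j\le s\le Q$, lets every $s$-block record one bit. The bit may be any prescribed function of the contents, before the round, of that block and its two neighbours.

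The round has $\ell^2n/s$ agents. Every page sets aside two fresh groups of $2\ell^2$ scratch cells for the round, labelled 0 and 1. An agent with home $h$ acts as follows.

1. It probes $4s$ cells. Its *target page* is the page containing $h+2s$. The scan covers the $s$-block $I$ containing this page and both neighbours of $I$.
2. It computes the bit of $I$, ignoring the groups of the current round.
3. It takes a cell of its target page in the group labelled by that bit. It is rejected if the group is full.

The recorded bit of $I$ is read as 1 exactly when one of the round's 1-groups in $I$ is nonempty.

The round *succeeds at $I$* if between $1$ and $2\ell^2$ agents target $I$. In that case the right bit is recorded and none of these agents is rejected. Target pages are independent and uniform, so by a Chernoff bound the failure probability is at most $2\exp(-\ell^2/3)$.

With such rounds, a block can read the records of its parent, its halves and its neighbours. Call it a *step* when all blocks of one size record $O(1)$ numbers. The plan is computed in $O(\ell^2)$ steps:

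1. Each page obtains its reserve from the previous phase's records, or from the definition of $m_0$. It computes its error by counting keys outside the current scratch cells.
2. An upward pass gives each block its reserve, its error, and the maximum of $W$ on it relative to its left endpoint. The $g_j$-blocks then compute $U_0-W$ at their endpoints.
3. Each of the $K$ iterations of (2) is carried out on the values $U_t-W$. Every block proposes a value to each of its endpoints, using its own error and weight. The blocks sharing an endpoint form two parent–child chains whose bottom blocks are adjacent. So one pass down and one pass up compute and distribute the maxima.
4. A downward pass interpolates $U$. Each page records its value of $m_{j+1}$ and the values of $\phi_j$ at its two ends.

Where the hypotheses of Lemma 4 hold, all these numbers are dyadic rationals of magnitude $x^{O(1)}$. Their denominators gain $O(\ell)$ bits per phase, so $\ell^3$-bit fixed-point arithmetic is exact. On other inputs we run the same program and ignore arithmetic overflow.

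A phase therefore uses a fixed schedule of $O(\ell^5)$ rounds. These need $O(\ell^7)\le H/16$ scratch cells per page, and $O(\ell^7n/b_j)=o(\tau_jn)$ agents. The same bounds hold after we add one more round below. So the number of workers is $\nu_jn$ for a fixed $\nu_j\in[\tau_j/3,\tau_j/2]$.

### 4.3 Workers and stop cells

Define the *lag* at a page boundary $a$ by
$$D_j(a)=b_j+\phi_j(a)/\nu_j.$$
The *catchment* of the page $[a,a+b_j)$ is the real interval
$$\bigl[\,a-D_j(a),\ a+b_j-D_j(a+b_j)\,\bigr).$$
Wherever Lemma 4 applies,
$$b_j\le D_j(a)\le Hx,\qquad|D_j(a+b_j)-D_j(a)|\le b_j/2.\tag{7}$$
The catchments then tile the line in order. Each has length at most $3b_j/2$ and lies to the left of its page.

**Marking.** In a fast phase, one further round of agents, at scale $x$, comes just before the workers. Let $v(a)$ be the largest power of two that divides $a$ and is at most $n$. An agent targeting the page $[a,a+x)$ takes the page's stop cell if that cell is empty and the recorded lag satisfies $v(a)\le8D_j(a)$. Otherwise the agent writes a 0 as usual.

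**Workers.** A worker adds an independent uniform number in $[0,1)$ to its home, obtaining its *real home*. It scans forward until it has read a complete page whose recorded catchment contains its real home. It then takes the first empty regular cell of that page whose position is not a multiple of $2^{j+3}$. In particular, unused scratch cells of earlier phases are available to it.

The worker is rejected in any of these cases:

- it has not found its page within $2Hx$ probes;
- its page has no eligible cell;
- the phase is fast and its scan meets a second empty stop cell.

**Locality.** Treat the workers of a phase as one more round. The records and stop cells they read do not change during that round. In any round, what happens in a page depends only on the earlier contents and the current tasks within distance $O(Q)$. There are $O(\ell^6)$ rounds in all. Hence:

> **(L)** Whether a task is rejected is determined by the indices and homes (real homes, for workers) of the tasks with homes within distance $HQ$ of its own.

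## 5. Analysis of the main process

When $n$ is much larger than $x$, some rounds will fail somewhere. We therefore argue locally.

**Lemma 6.** Fix a segment $R$, and let $R^+$ be its union with the next segment. There is an event $\mathcal G$, whose complement has negligible probability, with these properties.

(a) On $\mathcal G$, no task with home in $R$ is rejected. In every phase, the records in $R^+$ are correct and (7) holds there.

(b) If phase $j$ is fast and $a$ starts an independent uniformly random page of $R^+$, then $\|D_j(a)\mathbf 1_{\mathcal G}\|_p=O_p(x\sqrt{\kappa_j})$ for all $p\ge1$.

*Proof.* Let $\Omega_j$ be $R$ extended by $(\ell+1-j)HQ$ on each side. We construct decreasing events $\mathcal G_j$, each determined before phase $j$. On $\mathcal G_j$, the following will hold within $\Omega_j$:

- the sequence $m_0,\dots,m_j$ is admissible, and $m_j$ is correctly recorded if $j>0$;
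- the error $e_j$ is small if $j<\ell$;
- no task with its home there has been rejected.

Let $\mathcal G_0$ be the sure event. Condition on a history in $\mathcal G_j$, and let $\Omega'$ be $\Omega_j$ shortened by $HQ/2$ on each side. Lemma 4, and hence (7), holds throughout $\Omega'$.

*Arrivals.* Let $I=[y,z)\subseteq\Omega'$ be a block of size at least $b_j$. Let $Y(I)$ count this phase's agents that target $I$, together with its workers whose real homes lie in the true catchments of the pages of $I$. This is a sum of independent indicators, and
$$\mathbb EY(I)=(r_j-r_{j+1})|I|+\phi_j(y)-\phi_j(z)\le\tau_j|I|.$$
By (3) and (6),
$$F_j(I)-Y(I)=r_{j+1}|I|+m_{j+1}(I)+\bigl(\mathbb EY(I)-Y(I)\bigr).\tag{8}$$
Since $\tau_j|I|\ge H$, Bernstein's inequality gives
$$\Pr\Bigl[|Y(I)-\mathbb EY(I)|>t\sqrt{\tau_j|I|}\Bigr]\le2\exp\bigl(-\min(t^2,t\sqrt H)/4\bigr).\tag{9}$$

Define $\mathcal G_{j+1}$ by adding two requirements to $\mathcal G_j$:

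1. Every agent round of the phase succeeds at every block of its scale in $\Omega_j$.
2. $|Y(I)-\mathbb EY(I)|\le\ell\sqrt{\tau_j|I|}$ for all the blocks $I$ above.

These are $x^{O(1)}$ conditions, each failing with negligible probability. Assume they hold. The computation has range $O(\ell^5Q)$, so its records and marks are correct throughout $\Omega'$.

*Workers reach their pages.* Consider a worker with home within distance $2Q$ of $\Omega_{j+1}$. Suppose its real home is in the catchment of the page starting at $a$, and put $D=D_j(a)$. It needs at most $D+b_j+1\le2Hx$ probes.

In a fast phase, the stop cells it sees belong to pages starting at points $a'\in[a-D-6,a]$. By (7), these points satisfy $D_j(a')\ge D/4$. If the stop cell of such a page is empty after marking, then $v(a')>2D$. Two such points would be more than $2D$ apart. So the worker sees at most one empty stop cell, and it reaches its page.

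*Pages have room.* Every page $I$ within distance $Q$ of $\Omega_{j+1}$ therefore receives exactly the tasks counted by $Y(I)$. By (8),
$$F_j(I)-Y(I)\ge\tau_jb_j/2-\ell\sqrt{\tau_jb_j}>\tau_jb_j/8.$$
Throughout the phase, the left side is a lower bound on the number of empty regular cells in $I$. Only $\tau_jb_j/8$ cells of $I$ are multiples of $2^{j+3}$. So every arriving worker finds a cell.

It follows from (6) and (8) that $e_{j+1}=\mathbb EY-Y$ on $\Omega_{j+1}$. If $Q=n$, this vanishes on a segment, because $Y$ then counts every task. With requirement 2, this shows that $e_{j+1}$ is small. The induction is complete, and $\mathcal G=\mathcal G_\ell$ satisfies (a).

For (b), phase 0 has $\phi_0=0$. For $j\ge1$, condition on a history in $\mathcal G_{j-1}$, which fixes $m_j$. By (9), the function $\mathbb EY-Y$ from phase $j-1$ satisfies the moment hypothesis of Lemma 5. On $\mathcal G$, it equals $e_j$ near $R^+$ and is small there. Apply Lemma 5, using $b_j=x$ and $\nu_j\ge\tau_j/3$. ∎

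Let $\sigma(h)$ be the number of probes from $h$ to the second empty stop cell at the end of the main process, capped at $2Hx$.

**Lemma 7.**

(a) A worker in a fast phase $j$ makes $O(x\sqrt{\kappa_j})$ expected probes before it is placed or rejected.

(b) For an independent uniform $h$ and every $p\ge1$, we have $\mathbb E\sigma(h)=O_p(x\ell^{1/2+1/p})$.

*Proof.* Both quantities are at most $2Hx$, so negligible events contribute $o(1)$. Fix $R$ and work on the event $\mathcal G$.

(a) The number of probes is a function of the real home. This function is fixed before the workers start, so the actual real home is independent of it. On the catchment of the page starting at $a$, the function is at most $3D_j(a)$. Catchments have length at most $3x/2$. The average of the function over $R$ is therefore at most a constant times the average of $D_j$ over $R^+$. Apply Lemma 6(b), and then average over $R$.

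(b) Let $D^*(a)$ be the maximum of $D_j(a)$ over the fast phases. There are at most $\ell$ of these, so Lemma 6(b) gives
$$\mathbb E\bigl[D^*(a)\mathbf 1_{\mathcal G}\bigr]=O_p(\ell^{1/p}x\sqrt\ell)$$
for a random page of $R^+$. By (7), $D^*$ is $\frac12$-Lipschitz.

Suppose $h\in R$ and $\sigma(h)>3s$, where $s\in[x,Hx]$ is a power of two. Then one of the first two multiples $a$ of $s$ after $h$ starts a page whose stop cell is occupied. The marking rule gives $D^*(a)\ge s/8$. Hence at least one eighth of the pages of $[a,a+s)$ have $D^*\ge s/16$.

So the fraction of $h\in R$ with $\sigma(h)>3s$ is at most a constant times the fraction of pages of $R^+$ with $D^*\ge s/16$. Multiply by $s$ and sum over $s$. The average of $\sigma$ over $R$ is at most $O(x)$ plus a constant times the average of $D^*$ over $R^+$. ∎

For the backyard we use Freedman's inequality [Fre]. If a martingale has increments bounded by $B$ and total conditional variance at most $V$, it rises by at least $t$ with probability at most $\exp(-t^2/(2V+2Bt/3))$.

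**Lemma 8.** The backyard fills with probability $O(x/n)$. At the end of the main process, the expected distance from any fixed cell to the next empty backyard cell, capped at $n$, is $O(x)$.

*Proof.* Let $I$ be an interval of $kx$ cells, where $1\le k\le n/x$. For a segment $R$, let $N_R$ count the tasks with home in $R$. The number of rejected tasks with home in $I$ is at most
$$Z=\sum_{R\text{ meeting }I}\Bigl(2Q\cdot\mathbf 1[\text{a task with home in }R\text{ is rejected}]+(N_R-2Q)_+\Bigr).$$
Each $N_R$ is binomial with mean at most $Q$. Together with Lemma 6, this shows that $\mathbb EZ/k$ is negligible. By Markov's inequality, so is $\Pr[Z\ge k]$.

Suppose now that $k>x^{11}$. By (L), changing one task's home or real home changes $Z$ by $O(HQ)\le x^4$. It changes nothing unless the old or new home lies in a fixed set of at most $2kx$ cells. There are at most $n$ tasks. So the martingale that exposes them one at a time has increments at most $x^4$ and total conditional variance at most $2kx^9$. Freedman's inequality with $t=k/2$ gives
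$$\Pr[Z\ge k]\le\exp(-k/x^{10}).$$

Let $q_k$ be the maximum of $\Pr[Z\ge k]$ over all such $I$. The two bounds give $\sum_kk^2q_k=o(1)$.

A maximal run of $k$ occupied backyard cells requires $k$ rejected tasks with homes in the corresponding $kx$ cells. A given backyard cell lies in at most $k$ possible runs of length $k$. So the expected distance is at most $x(1+\sum_kk^2q_k)=O(x)$. The backyard fills with probability at most $q_{n/x}=O(x^2/n^2)$. ∎

## 6. Proof of Theorem 1

### 6.1 Assigning tasks to keys

The auxiliary cells form an evenly spaced table of $H^3n/x$ cells. We run the construction of Theorem 1 on it recursively, with parameter $H^3$, so it holds $(H^3-1)n/x$ keys. A key's auxiliary home is the first auxiliary cell at or after its home, which is uniform. All other randomness in the recursion is fresh. One auxiliary probe costs at most $x/H^3$ actual probes.

The main process has $(\rho-2/x)n$ tasks. Together with the auxiliary table, this accounts for exactly $(1-5/x)n$ keys.

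Call a task *expensive* if it is an agent or a worker in a slow phase. Its *length* is its probe limit: $4s$ for an agent at scale $s$, and $2Hx$ for a worker. There are at most $Hn/(2x)$ workers in slow phases. So the total length of all expensive tasks is at most
$$O(\ell^8n)+H^2n\le2H^2n.\tag{10}$$

An independent hash function gives each key a *budget* $\beta(u)\in\{0,x,2x,4x,\dots,4Q\}$, with
$$\Pr[\beta(u)\ge s]=\frac{x}{\ell s}\qquad\text{for }s=x,2x,4x,\dots,4Q.$$
There are $O(\ell)$ such sizes, so $\mathbb E\beta(u)=O(x)$.

**Insertion.** The key $u$ performs the next task if that task is not expensive, or if its length is at most $\beta(u)$. Otherwise, or if no task remains, $u$ goes to the auxiliary table. This requires a task counter and a counter of auxiliary keys.

If a key would exceed the capacity of the auxiliary table or of the backyard, we set an *abort bit*. From then on, insertions are greedy and queries scan the whole table, at cost $O(n)$.

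The routing depends only on budgets. Conditional on all budgets, the tasks and the auxiliary keys therefore have independent uniform homes. For the analysis, we complete any unfinished task list with imaginary keys. Cells are never emptied, so the bounds on the final state in Lemmas 7 and 8 also apply at earlier times.

**Aborts are rare.** An expensive task of length $s$ diverts a geometric number $G$ of keys, with success probability $q=x/(\ell s)$. These variables are independent, and $\mathbb E\exp(tG)\le\exp(2t/q)$ for $0\le t\le q/4$. Take $t=x/(16\ell Q)$. By (10), the auxiliary capacity is exceeded with probability at most
$$\exp\bigl(t\,(4\ell H^2-H^3+1)\,n/x\bigr)\le\exp(-Hn/Q)\le1/n.$$
The last step uses $n\exp(-Hn/Q)\le Q\exp(-H)\le1$. With Lemma 8, this shows that aborts add $O(x)$ to the expected cost of any operation.

### 6.2 Queries

Unless the abort bit is set, a query for $u$ scans forward until it finds $u$ or all of the following hold:

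1. It has made $\beta(u)$ probes.
2. It has seen two empty stop cells or made $2Hx$ probes.
3. It has seen an empty backyard cell or scanned the whole table.
4. The recursive query in the auxiliary table has ended.

These conditions cover, respectively, keys placed by expensive tasks, keys placed by workers in fast phases, rejected keys, and auxiliary keys. For condition 2, recall that a placed worker in a fast phase saw at most one empty stop cell, and that cells are never emptied.

Queries are therefore always correct. A positive query costs no more than the insertion of its key.

### 6.3 Costs and the induction

Let $T(y)$ and $T^-(y)$ be the worst-case expected costs of an insertion and a negative query at target load $1-1/y$, over all table sizes allowed by Theorem 1. For $y$ below a large absolute constant, we use greedy linear probing, whose expected costs are then $O(1)$ [Knu].

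For larger $y\le n^{0.99}$, use the construction above with $x$ the power of two in $[5y,10y)$. Then $n\ge x^{1.01}$, and the capacity is at least $(1-1/y)n$. Since $H=x^{o(1)}$, we have $H^3\le y/2$ and $H^3\le(H^3n/x)^{0.99}$. So the recursion is valid.

Consider any one insertion. Its expected cost has the following parts.

- Performing an expensive task contributes at most $\mathbb E\beta(u)=O(x)$.
- Working in a fast phase contributes $O(x\sqrt\ell)$, by Lemma 7(a).
- Rejections and aborts contribute $O(x)$. Here we use Lemma 8 and the independence of the key's home from the earlier state.
- An auxiliary insertion contributes at most $(x/H^3)\,T(H^3)$.

For a negative query, the home and budget are independent of the table. We bound the four stopping distances by their sum and apply Lemmas 7(b) and 8, with $p\ge\max(1,1/\delta)$. This gives
$$T(y)\le O(x\sqrt\ell)+\frac x{H^3}T(H^3),\qquad T^-(y)\le O_\delta(x\ell^{1/2+\delta})+\frac x{H^3}T^-(H^3).$$

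Choose the base-case threshold so that $\log H^3\le(\log y)/400$. For any $c\ge1/2$, an inductive bound $Mz(\log z)^c$ at $z=H^3$ then makes the recursive term at most $\frac12My(\log y)^c$. Taking $M$ large enough closes the induction, with $c=1/2$ for $T$ and $c=1/2+\delta$ for $T^-$. This proves parts 1 and 2.

For part 3, the workers in fast phases have expected total cost
$$\sum_jO\bigl(\tau_jn\cdot x\sqrt{\kappa_j}\bigr)=O\Bigl(nx\sum_j2^{-3j/4}\Bigr)=O(nx).$$
Auxiliary insertions cost $(H^3n/x)\cdot O(x\sqrt\ell)=o(nx)$ in total. Everything else costs $O(x)$ per insertion in expectation.

Finally, each level of the recursion stores two counters and one bit, and replaces $\ell$ by $O(\ell^{2/3})$. So $O(1+\log\log x)$ counters suffice. ∎
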